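\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{An elementary proof of the $E^{(1)}_6$-symmetry\\
of the coupled Painlev\'{e} VI system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that the sixth order coupled Painlev\'{e} VI system of
Fuji and Suzuki is invariant under the extended affine Weyl group of type
$E^{(1)}_6$.
It rests on one rewriting of the Hamiltonian and on the midpoint rule for a
quadratic polynomial.
\end{abstract}

\section*{Introduction}

The sixth Painlev\'{e} equation $P_{\rm VI}$ has a group of B\"{a}cklund
transformations isomorphic to the affine Weyl group of type $D^{(1)}_4$
\cite{O}.
Systems of higher order with such symmetries are known for the type
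$A^{(1)}_n$ \cite{NY1} and for the type $D^{(1)}_{2n+2}$ \cite{S1}.
For the type $E^{(1)}_6$, Fuji and Suzuki \cite{FS} found a Hamiltonian system
which couples three copies of $P_{\rm VI}$.

Their argument for its symmetry is Lie theoretic.
They choose a Heisenberg subalgebra of $\mathfrak{g}(E^{(1)}_6)$ and take a
similarity reduction of the associated Drinfeld-Sokolov hierarchy.
After two gauge transformations and a change of variables, they identify the
reduction with the Hamiltonian system; the computation for this step is not
printed.
The symmetry is then obtained from the construction of Noumi and Yamada
\cite{NY2}.
We know of no other written proof for this system.

The present proof uses only the Hamiltonian, and every computation is
displayed.
Up to permutations of the three arms of the Dynkin diagram, there are three
reflections to consider.
Once the Hamiltonian is suitably rewritten, the first of them fixes it term by
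term, and the second requires one line.
The third, attached to the central node, moves a point along a line on which
the Hamiltonian is quadratic.
The change of the Hamiltonian is therefore determined by one derivative at the
midpoint.
There the central parameter vanishes, and the derivative is found from a single
identity in which no momentum or parameter occurs.

Proving a symmetry by following the Hamiltonian under a canonical
transformation is a classical method \cite{O}.
Its formulation by differential fields is taken from \cite{N,NY3}, and the form
of the reflections is that of \cite{NY2}.
A different approach to related coupled systems, by holomorphy conditions, is
due to Sasano \cite{S2}.
The link with the Drinfeld-Sokolov hierarchy \cite[Theorem 4.2]{FS} is a
separate statement, which we neither use nor reprove.

Section 1 states the theorem.
Section 2 gives explicit formulas for the transformations and the Hamiltonian.
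The invariance is proved in Section 3, and the relations of the group in
Section 4.

\section{Main Result}

Let $A=(a_{ij})_{i,j=0}^6$ be the Cartan matrix of type $E^{(1)}_6$.
Thus $a_{ii}=2$, $a_{ij}=-1$ if $\{i,j\}$ is one of the edges
\[
	\{1,2\},\ \{2,3\},\qquad \{5,4\},\ \{4,3\},\qquad \{0,6\},\ \{6,3\},
\]
and $a_{ij}=0$ otherwise.
We name the parameters $\alpha_0,\ldots,\alpha_6$ according to the three arms:
\[
	(a_1,b_1)=(\alpha_1,\alpha_2),\quad (a_2,b_2)=(\alpha_5,\alpha_4),\quad
	(a_3,b_3)=(\alpha_0,\alpha_6),\quad c=\alpha_3.
\]
They are subject to the relation
\begin{equation}\label{Eq:Norm}
	\sum_k(a_k+2b_k)+3c=1.
\end{equation}
Here and below, the indices $k,l$ run over $1,2,3$.

For $\beta_0+\beta_1+2\beta_2+\beta_3+\beta_4=1$, the Hamiltonian of
$P_{\rm VI}$ is
\[\begin{split}
	&H_{\rm VI}(p,q,s;\beta_0,\beta_1,\beta_3,\beta_4)
	= q(q-1)(q-s)p^2+\beta_2(\beta_0+\beta_2)q\\
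	&\qquad -\{(\beta_1-1)q(q-1)+\beta_3q(q-s)+\beta_4(q-1)(q-s)\}p.
\end{split}\]
The system of \cite{FS} is
\begin{equation}\label{Eq:Sys}
	s(s-1)\frac{dq_k}{ds}=\{H,q_k\},\quad s(s-1)\frac{dp_k}{ds}=\{H,p_k\},
\end{equation}
where $\{p_k,q_l\}=\delta_{k,l}$, $\{p_k,p_l\}=\{q_k,q_l\}=0$ and
\begin{equation}\begin{split}\label{Eq:Ham}
	H &= \sum_kH_{\rm VI}(p_k,q_k,s;c,1-a_k-2b_k-2c,a_k,c)\\
	&\quad +\sum_{k<l}\{(q_k-1)p_k+b_k\}\{(q_l-1)p_l+b_l\}(q_kq_l+s).
\end{split}\end{equation}

Let $\mathcal{F}$ be the field of rational functions in $q_k$, $p_k$, $s$ and
the parameters, the latter being tied by \eqref{Eq:Norm}.
The system \eqref{Eq:Sys} corresponds to the derivation
\[
	\delta=s(s-1)\frac{\partial}{\partial s}+\{H,\cdot\}
\]
of $\mathcal{F}$.
An automorphism of $\mathcal{F}$ is {\it canonical} if it preserves the Poisson
bracket.
It leaves the system {\it invariant} if it fixes $s$ and commutes with
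$\delta$; it then sends solutions to solutions with the transformed parameters.

We put $\sigma_1=(01)(26)$, $\sigma_2=(05)(46)$ and
\[\begin{array}{llll}
	\varphi_1=q_1-1,& \varphi_5=q_2-1,& \varphi_0=q_3-1,&
	\varphi_3=q_1q_2q_3-s,\\[4pt]
	\varphi_2=p_1,& \varphi_4=p_2,& \varphi_6=p_3.
\end{array}\]
The following is \cite[Theorem 1.1]{FS}, together with the group relations
stated there.

\begin{thm}\label{Thm:Main}
The formulas
\[\begin{array}{lll}
	r_i(\alpha_j)=\alpha_j-a_{ij}\alpha_i,&
	r_i(\varphi_j)=\varphi_j+\dfrac{\alpha_i}{\varphi_i}
	\{\varphi_i,\varphi_j\}& (i=0,\ldots,6),\\[10pt]
	\pi_i(\alpha_j)=\alpha_{\sigma_i(j)},&
	\pi_i(\varphi_j)=\varphi_{\sigma_i(j)}& (i=1,2),
\end{array}\]
for $j=0,\ldots,6$, define birational canonical transformations which leave the
system \eqref{Eq:Sys} with \eqref{Eq:Ham} invariant.
They satisfy
\begin{equation}\begin{split}\label{Eq:Rel}
	&r_i^2=1,\quad (r_ir_j)^{2-a_{ij}}=1\quad (i\neq j),\\
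	&\pi_i^2=1,\quad (\pi_1\pi_2)^3=1,\quad \pi_ir_j=r_{\sigma_i(j)}\pi_i.
\end{split}\end{equation}
\end{thm}

The only denominator that occurs for $r_i$ is $\varphi_i$.
Hence the invariance specializes to all complex parameters satisfying
\eqref{Eq:Norm}, and to all solutions with $\varphi_i\not\equiv0$.

\section{Explicit formulas}

We write
\[
	Q=q_1q_2q_3,\quad Q_k=Q/q_k,\quad \varphi=\varphi_3=Q-s.
\]
Consider the substitutions
\begin{equation}\label{Eq:Gen}
\begin{array}{lll}
	r_1:& p_1\mapsto p_1-\dfrac{a_1}{q_1-1},&
	(a_1,b_1)\mapsto(-a_1,\,b_1+a_1),\\[12pt]
	r_2:& q_1\mapsto q_1+\dfrac{b_1}{p_1},&
	(a_1,b_1,c)\mapsto(a_1+b_1,\,-b_1,\,c+b_1),\\[12pt]
	r_3:& p_k\mapsto p_k-\dfrac{cQ_k}{\varphi},&
	(b_k,c)\mapsto(b_k+c,\,-c)\quad (k=1,2,3),
\end{array}
\end{equation}
where everything not shown, including $s$, is fixed.
Let $r_5,r_4$ and $r_0,r_6$ be the copies of $r_1,r_2$ on the second and third
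arms.
Let $\pi_1$ exchange the quadruples $(q_k,p_k,a_k,b_k)$ for $k=1,3$, and let
$\pi_2$ exchange those for $k=2,3$.

All these substitutions preserve \eqref{Eq:Norm} and are involutions, so they
are automorphisms of $\mathcal{F}$.
They are canonical, since each $r_i$ either adds a gradient in $q$ to $p$, or
adds a function of $p_k$ to $q_k$.
Moreover $r_i(f)=f+\alpha_i\{\varphi_i,f\}/\varphi_i$ for $f=q_k,p_k$.
The same formula holds for $f=\varphi_j$, because $\varphi_j$ has degree at
most one in the variables moved by $r_i$.
As the $\varphi_j$ and the parameters generate $\mathcal{F}$, these are the
transformations of Theorem \ref{Thm:Main}.

Next we rewrite the Hamiltonian in terms of
\[
	u_k=(q_k-1)p_k+b_k,\quad w_k=p_k\{(q_k-1)p_k-a_k\}.
\]

\begin{lem}\label{Lem:Ham}
We have $H=K-cs(b_1+b_2+b_3)$, where
\begin{equation}\begin{split}\label{Eq:K}
	K &= \sum_k\left\{q_ku_k^2+c(q_k+s)u_k+(1-s)q_kw_k\right\}\\
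	&\quad +\sum_{k<l}(q_kq_l+s)u_ku_l.
\end{split}\end{equation}
\end{lem}

\begin{proof}
Take the $k$-th copy of $H_{\rm VI}$ in \eqref{Eq:Ham} and omit the index $k$.
It has $\beta_2=b$, and its coefficients of $p^2$, $p$, $1$ are
\[\begin{split}
	&q(q-1)^2+(1-s)q(q-1),\\
	&2bq(q-1)-(1-s)aq+c(q+s)(q-1),\\
	&b^2q+bcq.
\end{split}\]
Hence it equals $qu^2+(1-s)qw+c(q+s)u-bcs$.
The coupling terms of \eqref{Eq:Ham} and \eqref{Eq:K} are identical.
\end{proof}

We may thus replace $H$ by $K$ in the definition of $\delta$.

\section{Invariance of the system}

We call an element of $\mathcal{F}$ {\it central} if it depends only on $s$ and
the parameters.
The reflections on an arm are treated first.

\begin{lem}\label{Lem:Arm}
We have $r_1(K)=K$, and $r_2(K)-K$ is central.
\end{lem}

\begin{proof}
The transformation $r_1$ fixes $c$ and all of $q_k$, $u_k$, $w_k$.
So it fixes each term of \eqref{Eq:K}.

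For $r_2$, put $v_k=q_ku_k$.
Then $r_2$ subtracts $b_1$ from $u_1$ and from $v_1$, and adds $b_1$ to $c$.
It fixes $w_1$, and so it adds $b_1w_1/p_1=b_1(u_1-a_1-b_1)$ to $q_1w_1$.
The terms of $K$ which involve $c$ or the first arm are
\[
	(u_1+c)(v_1+su_2+su_3)+(v_1+c)(v_2+v_3)+scu_1+(1-s)q_1w_1.
\]
Since $u_1+c$ and $v_1+c$ are fixed, we obtain
\[
	r_2(K)-K=b_1\left\{-(u_1+c)+s(u_1-b_1-c)+(1-s)(u_1-a_1-b_1)\right\},
\]
in which $u_1$ cancels.
\end{proof}

For the central node, we have

\begin{lem}\label{Lem:Center}
The transformation $r_3$ acts on $K$ by
\[
	r_3(K)-K=\frac{c(1-s)Q}{\varphi}=c(1-s)-\frac{cs(s-1)}{\varphi}.
\]
\end{lem}

\begin{proof}
Keep $q_k$, $a_k$, $s$ fixed, and consider the line
\[
	p_k(\tau)=p_k-\frac{\tau Q_k}{\varphi},\quad b_k(\tau)=b_k+\tau,\quad
	c(\tau)=c-2\tau.
\]
Let $u_k(\tau)$, $w_k(\tau)$, $K(\tau)$ be the values of $u_k$, $w_k$, $K$ on
it, so that $K(0)=K$ and $K(c)=r_3(K)$.
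Differentiating in $\tau$, we find
\[
	\varphi u_k'(\tau)=Q_k-s,\quad
	\varphi q_kw_k'(\tau)=-Q\{2u_k(\tau)-a_k-2b_k(\tau)\}.
\]
Thus $u_k(\tau)$ and $c(\tau)$ have degree at most one, and $w_k(\tau)$ has
degree at most two.
By \eqref{Eq:K}, $K(\tau)$ has degree at most two, and the midpoint rule gives
\[
	r_3(K)-K=c\,K'(c/2).
\]

Denote values at $\tau=c/2$ by a bar.
Then $\bar{c}=0$, and $\sum_k(a_k+2\bar{b}_k)=1$ by \eqref{Eq:Norm}.
Differentiating \eqref{Eq:K} through $u_k$, $c$ and $w_k$ in turn, we get
\[\begin{split}
	\varphi K'(c/2) &= \sum_k(Q_k-s)\Big\{2q_k\bar{u}_k
	+\sum_{l\neq k}(q_kq_l+s)\bar{u}_l\Big\}\\
	&\quad -2\varphi\sum_k(q_k+s)\bar{u}_k
	-(1-s)Q\Big(2\sum_k\bar{u}_k-1\Big).
\end{split}\]
The terms coming from $k=2,3$ in the first sum contribute
\[
	(Q_2-s)(Q_3+s)+(Q_3-s)(Q_2+s)=2(q_1Q-s^2)
\]
to the coefficient of $\bar{u}_1$.
The whole coefficient is therefore twice
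\[
	(Q-sq_1)+(q_1Q-s^2)-(Q-s)(q_1+s)-(1-s)Q=0.
\]
By symmetry, $\bar{u}_2$ and $\bar{u}_3$ drop out as well.
What remains is $\varphi K'(c/2)=(1-s)Q$.
\end{proof}

\begin{proof}[Proof of the invariance in Theorem \ref{Thm:Main}]
The function $K$ is symmetric in the three arms, so $\pi_1$ and $\pi_2$ commute
with $\delta$.
Every $r_i$ is conjugate to $r_1$, $r_2$ or $r_3$ by a permutation of the arms.
Let $r$ be one of these three.
It suffices to check $\delta r=r\delta$ on generators of $\mathcal{F}$, and
this is clear on $s$ and the parameters.
For $f=q_k,p_k$, since $r$ is canonical, we have
\begin{equation}\label{Eq:Comm}
	\delta(r(f))-r(\delta(f))
	=s(s-1)\frac{\partial r(f)}{\partial s}+\{K-r(K),r(f)\}.
\end{equation}
If $r=r_1$ or $r_2$, both terms on the right vanish, by \eqref{Eq:Gen} and
Lemma \ref{Lem:Arm}.
If $r=r_3$, Lemma \ref{Lem:Center} turns the right-hand side of
\eqref{Eq:Comm} into
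\[
	s(s-1)\left(\frac{\partial r_3(f)}{\partial s}
	+c\left\{\frac{1}{\varphi},r_3(f)\right\}\right).
\]
For $f=q_k$, both terms in the parentheses are zero.
For $f=p_k$, they are $-cQ_k/\varphi^2$ and $cQ_k/\varphi^2$.
Hence $r$ commutes with $\delta$.
\end{proof}

\section{Fundamental relations}

It remains to prove \eqref{Eq:Rel}.
The relations among the $r_i$ are a case of \cite[Theorem 1.1]{NY2}, but here
they can be checked quickly.
The polynomials $m_1$, $m_3$ below appear in \cite[Section 2.2]{NY2}.

We have already seen that the generators are involutions.
The relations containing $\pi_1,\pi_2$ hold because these are transpositions of
the arms.
On the parameters, the $r_i$ act by the usual reflection representation.
So we need only verify $(r_ir_j)^{2-a_{ij}}=1$ on $q_k$ and $p_k$.

Let $a_{ij}=0$.
Then either $i,j$ lie on different arms, or they are the central node and the
end of an arm.
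In both cases, each of $r_i$, $r_j$ fixes the quantities which the other adds
to $q_k$, $p_k$ in \eqref{Eq:Gen}.
Hence they commute.

Let $a_{ij}=-1$ and $\rho=(r_ir_j)^3$.
Permuting the arms, we may assume that $(i,j)=(1,2)$ or $(2,3)$.
Then $z=\{\varphi_i,\varphi_j\}$ is $-1$ or $q_2q_3$ respectively, and is fixed
by $r_i$ and $r_j$.
Put
\[
	m_1=\varphi_i\varphi_j+\alpha_iz,\quad m_2=\varphi_i\varphi_j,\quad
	m_3=\varphi_i\varphi_j-\alpha_jz.
\]
From $r_i(\varphi_j)=m_1/\varphi_i$ and $r_j(\varphi_i)=m_3/\varphi_j$, we see
that $r_i$ and $r_j$ permute $m_1,m_2,m_3$ as the transpositions $(12)$ and
$(23)$, and that both fix $\varphi_im_3$.
Thus $\rho$ fixes $m_2$, $m_3$ and $\varphi_im_3$, hence also $\varphi_i$ and
$\varphi_j$.

For $(i,j)=(1,2)$, this means that $\rho$ fixes $q_1$ and $p_1$; the other
variables are not moved by $r_1$ or $r_2$.
For $(i,j)=(2,3)$, the elements
\[
	s,\quad q_2,\quad q_3,\quad q_2p_2-q_1p_1+a_1,\quad q_3p_3-q_1p_1+a_1
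\]
are fixed by both $r_2$ and $r_3$.
Together with $\varphi_2$, $\varphi_3$ and the parameters, they generate
$\mathcal{F}$.
Therefore $\rho=1$ in both cases, and Theorem \ref{Thm:Main} is proved.
\qed

\begin{thebibliography}{NY3}

\bibitem[FS]{FS}
K. Fuji and T. Suzuki,
Coupled Painlev\'{e} VI system with $E^{(1)}_6$-symmetry,
J. Phys. A {\bf 42} (2009), 145205; arXiv:math-ph/0701041.
Theorem numbers refer to the arXiv version.

\bibitem[N]{N}
M. Noumi,
Affine Weyl group approach to Painlev\'{e} equations,
arXiv:math-ph/0304042.

\bibitem[NY1]{NY1}
M. Noumi and Y. Yamada,
Higher order Painlev\'{e} equations of type $A^{(1)}_l$,
Funkcial. Ekvac. {\bf 41} (1998), 483--503.

\bibitem[NY2]{NY2}
M. Noumi and Y. Yamada,
Birational Weyl group action arising from a nilpotent Poisson algebra,
in: Physics and Combinatorics 1999 (Nagoya), World Scientific, 2001;
arXiv:math/0012028.

\bibitem[NY3]{NY3}
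M. Noumi and Y. Yamada,
A new Lax pair for the sixth Painlev\'{e} equation associated with
$\widehat{\mathfrak{so}}(8)$,
arXiv:math-ph/0203029.

\bibitem[O]{O}
K. Okamoto,
Studies on the Painlev\'{e} equations I. Sixth Painlev\'{e} equation
$P_{\rm VI}$,
Ann. Mat. Pura Appl. {\bf 146} (1987), 337--381.

\bibitem[S1]{S1}
Y. Sasano,
Higher order Painlev\'{e} equations of type $D^{(1)}_l$,
RIMS K\^{o}ky\^{u}roku {\bf 1473} (2006), 143--163.

\bibitem[S2]{S2}
Y. Sasano,
Coupled Painlev\'{e} VI systems in dimension four with affine Weyl group
symmetry of type $D^{(1)}_6$, II,
arXiv:0704.2367.

\end{thebibliography}

\end{document}
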